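\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=red]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathcal{R}}

\begin{document}

\title[Partial hyperbolicity and quadratic forms]
{A short proof of the characterization of partial hyperbolicity by
infinitesimal Lyapunov functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

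\subjclass[2020]{Primary: 37D30; Secondary: 37C10.}
\keywords{Dominated splitting, partial hyperbolicity, singular flow,
infinitesimal Lyapunov function.}

\begin{abstract}
  Araujo and Salgado characterized the partially hyperbolic attracting
  sets of $C^1$ flows by means of fields of indefinite quadratic forms.
  We give a short, self-contained proof of their theorem. Domination
  follows from the formula for the product of the roots of a quadratic
  polynomial. In the converse direction, one integral over a finite time
  interval defines the forms on the whole trapping region.

  We also make a necessary correction to the statement. The forms can
  always be taken non-negative on the vector field over the attracting
  set, but this is possible over the whole trapping region exactly when
  there are no singularities.
\end{abstract}

\maketitle

\section{Introduction}

Partial hyperbolicity is one of the weak forms of hyperbolicity that
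survive when regular orbits of a flow accumulate on singularities, as in
the Lorenz attractor; see \cite{BDV}. Its definition involves an
invariant splitting of the tangent bundle which can seldom be computed,
so in practice one looks for an invariant field of cones.

A convenient way to describe cones is by the sign of an indefinite
quadratic form. Lewowicz \cite{Le} characterized Anosov diffeomorphisms
through forms that increase along orbits, and Wojtkowski \cite{Wo}
studied forms whose positive cones are merely preserved. Araujo and
Salgado \cite[Theorem A]{AS} brought this method to attracting sets with
singularities: partial hyperbolicity amounts to the existence of a
strictly invariant field of quadratic cones containing the direction of
the flow.

Their proof draws on two outside sources. To pass from forms to a
splitting, it uses the theory of Potapov and Wojtkowski \cite{Wo}: the
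pseudo-Euclidean polar decomposition, and a complete metric on the set of
positive subspaces which is contracted by the dynamics. To go back, it
uses the adapted metrics of Gourmelon \cite{Go} to define forms over the
attracting set, which must then be extended and regularized.

There are other ways to get domination from cones. Newhouse \cite{Ne}
works with hypotheses on expansion rates. The argument closest to ours is
the one that Bochi and Gourmelon \cite[Section 3]{BG} adapted from an idea
of Bonatti. It applies to cones of arbitrary shape: cross-ratios on
projective lines show, by contradiction, that the limit cones are
subspaces, and domination is then deduced from the criterion for narrow
cones around an invariant splitting.

We also restrict the cones to lines. For quadratic cones this gives the
domination inequality directly (Lemma~\ref{le:roots}), and that inequality
in turn forces the limit cones to be subspaces. For the converse we borrow
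two ideas: from Gourmelon \cite{Go}, rescaling the derivative so that it
becomes hyperbolic; from Lewowicz \cite{Le}, adding up differences of
squared norms along a piece of orbit. The resulting form is defined on the
whole manifold from the start, so there is no adapted metric to build and
no form to extend. Apart from basic calculus, topology and ordinary
differential equations, the only result we quote is the unstable manifold
theorem for a hyperbolic singularity.

\subsection{Preliminary definitions}

Throughout, $M$ is a compact Riemannian $n$-manifold and $X$ is a $C^1$
vector field, transverse to the boundary and pointing inwards if
$\partial M\ne\emptyset$. We write $X_t$ for its flow and $A_t=DX_t$,
regarded as a map of $TM$.

A non-empty open set $U$ is a \emph{trapping region} if $X_t(U)\subset U$
for all $t>0$ and $\overline{X_t(U)}\subset U$ for all large $t$. Its
\emph{attracting set} is the compact invariant set
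$\Lambda=\bigcap_{t>0}\overline{X_t(U)}$. Since this is a decreasing
intersection of compact sets,
\begin{itemize}
\item[(T1)] each neighborhood of $\Lambda$ contains $X_S(\overline U)$ for
  some $S>0$;
\item[(T2)] $\Lambda$ contains each point $y$ such that $X_{-t}(y)\in U$
  for all large $t$.
\end{itemize}
We keep the standing assumption of \cite{AS} that \emph{every singularity
$\sigma\in U$ is hyperbolic}: $DX(\sigma)$ has no eigenvalue on the
imaginary axis. We also fix an integer $0<q<n$.

\begin{definition}
  A continuous $A_t$-invariant splitting $T_\Lambda M=E\oplus F$ with
  $\dim E=q$ is \emph{dominated of index $q$} if, for some $K,\lambda>0$,
  \begin{align}\label{eq:dom}
    |A_tu|\,|v|\le Ke^{-\lambda t}\,|u|\,|A_tv|,
    \qquad x\in\Lambda,\ u\in E_x,\ v\in F_x,\ t\ge0.
  \end{align}
  We call $\Lambda$ \emph{partially hyperbolic of index $q$} if it has
  such a splitting with $E$ \emph{uniformly contracted}, that is,
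  $|A_tu|\le K'e^{-\lambda' t}|u|$ for some $K',\lambda'>0$ and all
  $u\in E$, $t\ge0$.
\end{definition}

A \emph{field of forms of index $q$} on $Z\subset M$ is a continuous
function $\J:T_ZM\to\RR$ whose restriction to each tangent space is a
non-degenerate quadratic form with $q$ negative and $n-q$ positive
squares. For open $Z$, the field is $C^1$ if this function is $C^1$.

\begin{definition}
  Let $Z$ be forward invariant. The flow is \emph{strictly $\J$-separated
  on $Z$} if
  \begin{align}\label{eq:sep}
    0\ne w\in T_ZM,\quad \J(w)\ge0,\quad t>0
    \quad\Longrightarrow\quad \J(A_tw)>0.
  \end{align}
  It is \emph{non-negative on $Z$} if $\J(X(x))\ge0$ for every $x\in Z$.
\end{definition}

\subsection{Statement of the result}

\begin{maintheorem}\label{mthm}
  The attracting set $\Lambda$ of a trapping region $U$ is partially
  hyperbolic of index $q$ if, and only if, $U$ carries a $C^1$ field of
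  forms $\J$ of index $q$ for which the flow is strictly $\J$-separated
  on $U$ and non-negative on $\Lambda$. Moreover:
  \begin{enumerate}
  \item for the ``if'' part, it is enough to have a continuous field on
    $\Lambda$, with strict separation and non-negativity on $\Lambda$;
  \item in the ``only if'' part, when $U$ contains no singularity, $\J$
    can be chosen with $\J(X)>0$ on all of $U$;
  \item when $U$ contains a singularity, no field of forms of index $q$
    satisfies $\J(X)\ge0$ on all of $U$.
  \end{enumerate}
\end{maintheorem}

\begin{remark}\label{rmk:statement}
  As printed, \cite[Theorem A]{AS} asks for non-negativity on $U$. With
  that wording, Theorem~\ref{mthm} gives the ``if'' part in all cases and
  the ``only if'' part when there are no singularities. In the remaining
  case the printed ``only if'' part is false, by item (3) and
  Example~\ref{ex:attracting}. There we prove all of its conclusions,
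  with non-negativity required on $\Lambda$.

  In \cite{AS} the set $\Lambda$ is also assumed \emph{non-trivial}: if it
  has singularities, then they are finite in number and $\Lambda$ is
  connected and contains a regular orbit. We do not need this.
\end{remark}

\subsection{Examples}

On the torus $(\RR/2\pi\ZZ)^3$ consider, for $c>0$, the vector field
\begin{align*}
  X(x,y,z)=\big(\sin x,\ (\cos x-c)\sin y,\ (\cos x-c)\sin z\big).
\end{align*}
Along the invariant circle $\Gamma=\{y=z=0\}$ the matrix $DX$ is diagonal,
with entries $\cos x$, $\cos x-c$, $\cos x-c$. Hence
$E=\operatorname{span}\{\partial_y,\partial_z\}$ and $F=\RR\partial_x$
satisfy \eqref{eq:dom} over $\Gamma$ with $K=1$ and $\lambda=c$, and $X$
lies in $F$.

\begin{example}\label{ex:attracting}
  For $c=2$, the circle $\Gamma$ is the attracting set of
  $U=\{|y|<1,\,|z|<1\}$, and $E$ is uniformly contracted. So $\Gamma$ is a
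  non-trivial partially hyperbolic attracting set with two hyperbolic
  singularities, to which item (3) applies.
\end{example}

\begin{example}
  For $c=1/2$, both singularities in $\Gamma$ are still hyperbolic, but
  $E$ is expanded at the origin. Thus, over a non-trivial compact
  invariant set, domination and $X\in F$ do not imply that $E$ is
  contracted; compare \cite[Lemma 3.2(2)]{AS}. This is why the proof of
  Lemma~\ref{le:flow} below uses that $\Lambda$ is attracting.
\end{example}

\subsection{Organization of the text}

Section~\ref{sec:forms} shows that strict separation is equivalent to
domination. Section~\ref{sec:ph} relates the contraction of $E$ to the
position of the flow direction, and deduces Theorem~\ref{mthm}.

\section{Quadratic forms and $\J$-separated flows}
\label{sec:forms}

\subsection{A property of pairs of quadratic forms}

The following observation is the source of domination.

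\begin{lemma}\label{le:roots}
  Let $\J_0,\J_1$ be quadratic forms on a real vector space such that
  $\J_1(w)>0$ whenever $w\ne0$ and $\J_0(w)\ge0$. If
  $\J_i(u)<0<\J_i(v)$ for $i=0,1$, then
  \begin{align*}
    \frac{\J_0(v)}{|\J_0(u)|}<\frac{\J_1(v)}{|\J_1(u)|}.
  \end{align*}
\end{lemma}

\begin{proof}
  The polynomial $p_i(s)=\J_i(v+su)$ has leading coefficient $\J_i(u)<0$
  and constant term $\J_i(v)>0$. So it has roots $-\alpha_i<0<\beta_i$,
  and $\alpha_i\beta_i=\J_i(v)/|\J_i(u)|$. On $[-\alpha_0,\beta_0]$ we
  have $p_0\ge0$, and hence $p_1>0$, because $u$ and $v$ are linearly
  independent. Therefore $\alpha_0<\alpha_1$ and $\beta_0<\beta_1$.
\end{proof}

\subsection{From strict $\J$-separation to domination}

\begin{proposition}\label{pr:sep-dom}
  Let $\J$ be a field of forms of index $q$ on $\Lambda$ for which the
  flow is strictly $\J$-separated on $\Lambda$. Then the sets
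  \begin{align*}
    E&=\{w\in T_\Lambda M:\J(A_tw)\le0\text{ for all }t\in\RR\},\\
    F&=\{w\in T_\Lambda M:\J(A_tw)\ge0\text{ for all }t\in\RR\}
  \end{align*}
  form a dominated splitting of index $q$.
\end{proposition}

\begin{proof}
  Both sets are closed, and invariant under $A_t$ and under multiplication
  by scalars. By \eqref{eq:sep}, $\J$ is negative on the non-zero vectors
  of $E$ and positive on those of $F$. By compactness there is $C>0$ such
  that
  \begin{align}\label{eq:compare}
    C^{-1}|w|^2\le|\J(w)|\le C|w|^2,\qquad w\in E\cup F.
  \end{align}

  \emph{The fibers contain complementary subspaces.} Fix $x\in\Lambda$.
  The $q$-planes of $T_xM$ on which $\J\circ A_t\le0$ form a non-empty
  compact set, which decreases as $t$ grows, by \eqref{eq:sep}. A plane
  $P_x$ common to all these sets lies in $E_x$. In the same way, the
  $(n-q)$-planes on which $\J\circ A_{-t}\ge0$ provide an $(n-q)$-plane
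  $Q_x\subset F_x$. Since $E_x\cap F_x=\{0\}$, we have
  $T_xM=P_x\oplus Q_x$.

  \emph{Domination.} For non-zero $u\in E_x$ and $v\in F_x$ put
  $\rho(u,v)=\J(v)/|\J(u)|$. The quotient $\rho(A_1u,A_1v)/\rho(u,v)$ is
  greater than $1$, by Lemma~\ref{le:roots} applied to $\J$ and
  $\J\circ A_1$. It is continuous and does not depend on the lengths of
  $u$ and $v$, so by compactness it is at least $e^{2\lambda}$, for some
  $\lambda>0$ independent of $x,u,v$. Iterating,
  \begin{align*}
    \rho(A_ku,A_kv)\ge e^{2\lambda k}\rho(u,v),\qquad k=0,1,2,\dots
  \end{align*}
  By \eqref{eq:compare}, this gives \eqref{eq:dom} at integer times. It
  then holds for all $t\ge0$ with a larger $K$, since $\|A_s\|$ is bounded
  over $\Lambda$ for $|s|\le1$.

  \emph{The fibers are these subspaces.} Let $w=u+v$ with $u\in P_x$ and
  $v\in Q_x$, and let $t\to+\infty$. If $w\in E_x$ and $v\ne0$, then
  \eqref{eq:dom} gives the contradiction
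  \begin{align*}
    |A_tv|\le|A_tw|+|A_tu|=o(|A_tv|).
  \end{align*}
  If $w\in F_x$ and $u\ne0$, then \eqref{eq:dom} at the point $X_{-t}(x)$
  gives the contradiction
  $|A_{-t}u|\le|A_{-t}w|+|A_{-t}v|=o(|A_{-t}u|)$. So $E_x=P_x$ and
  $F_x=Q_x$. These subspaces vary continuously with $x$, because their
  dimensions are constant and $E$, $F$ are closed.
\end{proof}

\subsection{From domination to strict $\J$-separation}

\begin{proposition}\label{pr:dom-sep}
  Let $T_\Lambda M=E\oplus F$ be dominated of index $q$. Then $U$ carries
  a $C^1$ field of forms $\J$ of index $q$, positive definite on $F$, for
  which the flow is strictly $\J$-separated on $U$. If
  $X(x)\in F_x\setminus\{0\}$ for all $x\in\Lambda$, we can also have
  $\J(X)>0$ on $U$.
\end{proposition}

The proof has three steps.

\subsubsection{Rescaling the derivative}

Choose $\tau>0$ with $Ke^{-\lambda\tau}\le e^{-2}$, and let $a:M\to\RR$ be
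any continuous function such that $\tau a(x)=1+\log\|A_\tau|_{E_x}\|$ for
$x\in\Lambda$. Define
\begin{align*}
  B_tw=\exp\Big(-\int_0^ta(X_s(x))\,ds\Big)A_tw,\qquad w\in T_xM.
\end{align*}
Then $B_{t+s}=B_tB_s$, and $B_t$ preserves $E$ and $F$. We claim that, for
some $T>0$,
\begin{align}\label{eq:hyp}
  |B_Tu|\le\tfrac13|u|\quad\text{for }u\in E,
  \qquad
  |B_Tv|\ge3|v|\quad\text{for }v\in F.
\end{align}
Indeed, let $w\in E_x\cup F_x$ be a unit vector and
$\ell(s)=\log|A_sw|$. By \eqref{eq:dom} and the choice of $a$,
\begin{align*}
  \ell(s+\tau)-\ell(s)-\tau a(X_s(x))\quad
  \begin{cases}
    \le-1&\text{if }w\in E_x,\\
    \ge1&\text{if }w\in F_x.
  \end{cases}
\end{align*}
Integrate over $s\in[0,T]$ and divide by $\tau$. The right side becomes
$\mp T/\tau$, and the left side becomes
\begin{align*}
  \frac1\tau\int_0^\tau\big(\ell(T+s)-\ell(s)\big)\,ds
  -\int_0^Ta(X_s(x))\,ds=\log|B_Tw|+O(1).
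\end{align*}
The error is bounded independently of $x$, $w$ and $T$, since $\|A_s\|$ is
bounded over $\Lambda$ for $|s|\le\tau$. So \eqref{eq:hyp} holds for large
$T$.

\subsubsection{Construction of the forms}

For every $w\in TM$ set
\begin{align}\label{eq:forms}
  \G(w)=\int_0^T\big(|B_{t+T}w|^2-|B_tw|^2\big)\,dt,
  \qquad
  \R(w)=|B_{2T}w|^2-2|B_Tw|^2+|w|^2.
\end{align}
Replacing $w$ by $B_sw$ shifts the interval of integration to $[s,s+T]$,
so
\begin{align}\label{eq:derivative}
  \partial_s\,\G(B_sw)=\R(B_sw).
\end{align}

By \eqref{eq:hyp}, the form $\G$ is negative definite on $E$ and positive
definite on $F$. Hence over $\Lambda$ it is non-degenerate of index $q$.
Also, $\R$ is positive definite over $\Lambda$. To see this, take $w\ne0$
and write $B_Tw=u+v$ with $u\in E$, $v\in F$. Then \eqref{eq:hyp} gives
\begin{align*}
  |B_{2T}w|+|w|
  \ge\big(3|v|-\tfrac13|u|\big)+\big(3|u|-\tfrac13|v|\big)>2|B_Tw|,
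\end{align*}
and so
$|B_{2T}w|^2+|w|^2\ge\frac12\big(|B_{2T}w|+|w|\big)^2>2|B_Tw|^2$.

By continuity, $\G$ is non-degenerate of index $q$ and $\R$ is positive
definite over a neighborhood $V$ of $\Lambda$. By (T1) there is $S>0$ with
$X_S(\overline U)\subset V$. Since $B_S$ is invertible on each fiber and
preserves $F$,
\begin{itemize}
\item[(a)] $\G\circ B_S$ is non-degenerate of index $q$ over
  $\overline U$, and positive definite on $F$;
\item[(b)] $\R\circ B_S$ is positive definite over $\overline U$.
\end{itemize}
If $X\in F\setminus\{0\}$ on $\Lambda$, we choose $V$ so that also
$\G(X)>0$ on $V$. As $B_SX(x)$ is a positive multiple of $X(X_S(x))$, in
this case
\begin{itemize}
\item[(c)] $(\G\circ B_S)(X)>0$ on $\overline U$.
\end{itemize}

\subsubsection{Smoothness and strict separation}

The field $\G\circ B_S$ may be only continuous. To get a $C^1$ field we
use the same formula, with a smooth approximation of the generator of
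$B_t$.

Given a continuous field $L$ of endomorphisms of $TM$, let $w(t)=B^L_tw$
be the solution of $\nabla_tw(t)=Lw(t)$, $w(0)=w$, along the orbit of $X$
through the base point of $w$. Here $\nabla$ is the Levi-Civita
connection. By the variational equation, $B_t=B_t^D$ with
$Dw=\nabla_wX-aw$. Define $\G^L$ and $\R^L$ by \eqref{eq:forms} with $B^L$
in place of $B$, so that \eqref{eq:derivative} holds for
$\G^L,\R^L,B^L$. Keeping $S$ and $T$ fixed, take $L$ smooth and put
\begin{align*}
  \J=\G^L\circ B^L_S.
\end{align*}
Since $B^L_t$ is the flow of a $C^1$ vector field on $TM$, the function
$\J$ is $C^1$. The velocities at $t=0$ of the curves $B_tw$ and $B^L_tw$
in $TM$ differ by the vertical vector $(D-L)w$. Writing $\J(\cdot,\cdot)$
for the symmetric bilinear form of $\J$, we get
\begin{align}\label{eq:smooth}
  \partial_t\,\J(B_tw)\big|_{t=0}
  =\R^L(B^L_Sw)+2\J\big(w,(D-L)w\big).
\end{align}

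Let $L\to D$ uniformly. By Gronwall's inequality, $B^L_t\to B_t$ uniformly
on unit vectors for $0\le t\le S+2T$. So, uniformly on unit vectors, $\J$
tends to $\G\circ B_S$ and the right side of \eqref{eq:smooth} tends to
$\R\circ B_S$. By compactness of $\overline U$ and $\Lambda$, we can fix
$L$ so that $\J$ inherits (a), and (c) when it applies, and so that, by
(b), \eqref{eq:smooth} is positive for all $w\ne0$ over $\overline U$.

Since $U$ is forward invariant, $\J(B_tw)$ is then strictly increasing in
$t\ge0$ for every non-zero $w\in T_UM$. As $A_tw$ is a positive multiple
of $B_tw$, this implies \eqref{eq:sep} on $U$ and proves
Proposition~\ref{pr:dom-sep}. \qed

\section{Partial hyperbolicity and the proof of Theorem~\ref{mthm}}
\label{sec:ph}

We will use twice the following fact. If $\gamma$ is a $C^1$ curve and
$\gamma(0)=\sigma$ is a singularity, then
\begin{align}\label{eq:limit}
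  \lim_{s\to0}\,s^{-1}X(\gamma(s))=DX(\sigma)\gamma'(0)
  \quad\text{in }TM.
\end{align}

\subsection{The flow direction}

The ``only if'' part of the next lemma appears in \cite{AAS,AS}.

\begin{lemma}\label{le:flow}
  Let $E\oplus F$ be a dominated splitting over the attracting set
  $\Lambda$. Then $E$ is uniformly contracted if, and only if,
  $X(x)\in F_x$ for all $x\in\Lambda$.
\end{lemma}

\begin{proof}
  Recall that $A_tX(x)=X(X_t(x))$. The component $Y$ of $X$ in $E$ is
  continuous, hence bounded, and satisfies $Y(x)=A_tY(X_{-t}(x))$. If $E$
  is uniformly contracted, letting $t\to+\infty$ gives $Y=0$.

  Conversely, let $X\in F$ on $\Lambda$. We first show that
  $\|A_t|_{E_x}\|\to0$ as $t\to+\infty$ for each $x\in\Lambda$. If
  $X(x)\ne0$, this follows from \eqref{eq:dom} with $v=X(x)$, since $X$ is
  bounded.

  Let now $x=\sigma$ be a singularity, and let $E^u$ be the sum of the
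  real generalized eigenspaces of $DX(\sigma)$ for the eigenvalues with
  positive real part. The unstable manifold theorem \cite[Chapter 2]{PM}
  gives a $C^1$ disc through $\sigma$, with tangent space $E^u$ at
  $\sigma$, whose points converge to $\sigma$ in backward time. By (T2)
  this disc lies in $\Lambda$. Applying \eqref{eq:limit} to curves in the
  disc, and using that $F$ is closed, we obtain
  $E^u=DX(\sigma)E^u\subset F_\sigma$. So the $DX(\sigma)$-invariant
  subspace $E_\sigma$ meets $E^u$ only at $0$. As $\sigma$ is hyperbolic,
  all eigenvalues of $DX(\sigma)|_{E_\sigma}$ have negative real part, and
  $\|A_t|_{E_\sigma}\|\to0$.

  By continuity and compactness, there is then $N$ such that each
  $x\in\Lambda$ has a time $k\in\{1,\dots,N\}$ with
  $\|A_k|_{E_x}\|<1/2$. An orbit segment of length $t$ splits into more
  than $t/N-1$ consecutive pieces of this kind and a remainder shorter
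  than $N$. Hence $\|A_t|_{E_x}\|\le K'2^{-t/N}$ for some constant $K'$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{mthm}]
  Let $\J$ be a field of forms of index $q$ on $\Lambda$ for which the
  flow is strictly $\J$-separated and non-negative on $\Lambda$.
  Proposition~\ref{pr:sep-dom} gives a dominated splitting $E\oplus F$ of
  index $q$. For $x\in\Lambda$ we have $\J(A_tX(x))=\J(X(X_t(x)))\ge0$ for
  all $t\in\RR$, which says that $X(x)\in F_x$. By Lemma~\ref{le:flow},
  $E$ is uniformly contracted. This proves the ``if'' part and item (1).

  If $\Lambda$ is partially hyperbolic of index $q$, then $X\in F$ on
  $\Lambda$ by Lemma~\ref{le:flow}. So Proposition~\ref{pr:dom-sep} gives
  the ``only if'' part and item (2).

  Finally, let $\J$ be any field of forms of index $q$ on $U$, and let
  $\sigma\in U$ be a singularity. Since $\sigma\notin\partial M$,
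  $DX(\sigma)$ is invertible and $q>0$, there is a $C^1$ curve $\gamma$ in
  $U$ with $\gamma(0)=\sigma$ and $\J(DX(\sigma)\gamma'(0))<0$. By
  \eqref{eq:limit}, $\J(X(\gamma(s)))<0$ for all small $s\ne0$. This
  proves item (3).
\end{proof}

\end{document}
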